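\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pr}{{(\prime)}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
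\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The optimal exponent in the orthogonality catastrophe]{The optimal exponent in the orthogonality catastrophe\\ for Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how slowly the ground-state overlap of two non-interacting Fermi gases can vanish in the thermodynamic limit. The one-particle Schr\"odinger operators differ by a bounded, compactly supported potential of arbitrary sign, strength and shape, and the gases are confined in an arbitrary way outside a ball of radius $L$. For a general background potential we bound the squared overlap by $L^{-\Gamma+o(1)}$. Here $\Gamma$ is the exponent of Gebert, K\"uttler, M\"uller and Otte plus the decay rates of the zero modes of the pair of Fermi projections. Without background potential we prove the matching lower bound: for every perturbation, in every dimension and for almost every Fermi energy, the supremum of the squared overlap over all confinements is $L^{-\Gamma+o(1)}$. In this case $\pi^2\Gamma$ is a sum of squared scattering phase shifts, whose branches are selected by the zero modes.
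\end{abstract}

\maketitle

\section{Introduction}

Let two gases of non-interacting fermions be confined to a region of linear size $L$ in $\R^d$, and let their one-particle operators $H$ and $H'=H+V$ differ by a local potential. In 1967 Anderson \cite{An1,An2} predicted that the scalar product $\cS_L$ of the two ground states decays like a power of $L$ at fixed Fermi energy $E$. For a radial potential in a ball the prediction takes the form
\begin{equation}\label{eq:anderson}
 |\cS_L|^2\sim L^{-\pi^{-2}\sum_\ell m_\ell\delta_\ell^2},
\end{equation}
where $\delta_\ell$ is the phase shift at angular momentum $\ell$ and $m_\ell$ is its multiplicity. For potentials without symmetry, the physics literature replaces the phase shifts by a logarithm of the scattering matrix $S_E$, see \cite{YY}.

The first rigorous power-law bounds were obtained in \cite{KOS,GKM}. The strongest general result is due to Gebert, K\"uttler, M\"uller and Otte \cite{GKMO}. They admit a Kato-class background potential and a perturbation $V\ge0$, and show for Dirichlet boxes that
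\begin{equation}\label{eq:gkmo}
 |\cS_L|^2\le L^{-\gamma+o(1)},\qquad
 \gamma=\pi^{-2}\bigl\|\arcsin|(S_E-I)/2|\bigr\|_{\mathrm{HS}}^2,
\end{equation}
for almost every $E$ and along subsequences of lengths. Frank and Pushnitski \cite{FP} generalised the infinite-volume part of the proof. The exponent $\gamma$ sees the phase shifts only modulo $\pi$, and it was conjectured in \cite{GKMO} to be exact as long as suitably defined phases stay within $[-\pi/2,\pi/2]$. Gebert \cite{Ge} proved \eqref{eq:anderson} for a point interaction at the centre of a ball. He found that $\gamma$ is too small in the attractive case, and conjectured that the same happens whenever a phase leaves this interval.

In this paper we find the best exponent that can replace $\gamma$ in a bound which, like \eqref{eq:gkmo}, does not depend on the confinement. Let $P$ and $Q$ be the Fermi projections of $H$ and $H'$ in infinite volume. A \emph{zero mode} is a vector in the kernel of $I-P-Q$. This kernel is spanned by the one-particle states that are completely occupied in one Fermi sea and completely empty in the other. Let $\beta$ be the total rate at which the spectral weights of the zero modes vanish at $E$, and put $\Gamma=\gamma+\beta$. Theorem~\ref{thm:upper} gives \eqref{eq:gkmo} with $\Gamma$ in place of $\gamma$, for either sign of $V$ and without subsequences. Our main result, Theorem~\ref{thm:optimal}, is the converse. If there is no background potential, then
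\begin{equation}\label{eq:main}
 \sup_{\text{confinements}}|\cS_L|^2=L^{-\Gamma+o(1)} .
\end{equation}
No smallness, symmetry, sign or genericity of $V$ is assumed. The supremum runs over all operators with discrete spectrum that agree with $H$ in the ball of radius $L$. Theorem~\ref{thm:phases} then identifies $\Gamma$ as a sum of squared phase shifts, and as the exponent in \eqref{eq:anderson} if $V$ is radial.

The proofs study the singular values of the overlap matrix. About $\ln L$ of them are of order one and account for $\gamma$. We treat these with the Hankel-operator factorisation of Pushnitski \cite{Pu1}, in the manner of \cite{FP,GKMO}. Finitely many others are as small as a power of $L$. They are invisible in each single term of the series used in \cite{GKMO}, and they account for $\beta$. For the lower bound we must exclude accidental smallness of the determinant, which can even vanish identically. We measure the degeneracy of the overlap matrix in a norm adapted to the zero modes, and remove it step by step by coupling single energy levels to the gas far from the perturbation.

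Zero modes underlie the index of a pair of projections \cite{ASS}. Pushnitski \cite{Pu3,Pu4} related this index to the scattering matrix, and Dietlein, Gebert and M\"uller \cite{DGM} connected it with Anderson orthogonality in the regime of localisation. Our comparison of finite and infinite volume uses the wave-equation method of Cheeger, Gromov and Taylor \cite{CGT}.

\section{Setup and main results}

Let $d\in\N$ and let $V_0,V$ be real-valued functions on $\R^d$ with
\begin{equation}\label{eq:V}\tag{V}
 \max\{V_0,0\}\in K_{\mathrm{loc}}(\R^d),\quad \max\{-V_0,0\}\in K(\R^d),\quad
 V\in L^\infty(\R^d),\quad \operatorname{supp}V\subset B_{r_0}.
\end{equation}
Here $K$ is the Kato class \cite{Si} and $B_r$ is the open ball of radius $r$ about the origin. We set $H=-\Delta+V_0$ and $H'=H+V$ in $L^2(\R^d)$, and write $H^\pr$ for either of them.

\begin{definition}
A \emph{container of size $L$} is a self-adjoint operator $H_L$ in a Hilbert space $\cH_L\supset L^2(B_L)$ which is bounded below, has compact resolvent, and has the following property: every $u\in D(H)$ with compact support in $B_L$ lies in $D(H_L)$, and $H_Lu=Hu$. We put $H_L'=H_L+V$. Families of containers are always assumed to be bounded below uniformly in $L$.
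\end{definition}

The Dirichlet restriction of $H$ to any bounded open set containing $B_L$ is a container. Other boundary conditions, traps and couplings to external systems are admitted as well.

Let $N_L^\pr(\lambda)$ be the number of eigenvalues of $H_L^\pr$ in $(-\infty,\lambda]$. Let $(\varphi_j)$ and $(\psi_j)$ be orthonormal eigenbases of $H_L$ and $H_L'$, ordered by increasing eigenvalue. The \emph{ground-state overlap} of $N$ particles is
\[
 \cS_L=\det\bigl(\la\varphi_i,\psi_j\ra\bigr)_{i,j=1}^N .
\]
We say that $N=N(L)$ \emph{realises the Fermi energy} $E$ if
\begin{equation}\label{eq:fermi}
 N_L(E-L^{-a})\le N\le N_L(E+L^{-a})\qquad\text{for every $a\in(0,1)$ and all large $L$.}
\end{equation}

Let $\Sigma$ be the set of energies at which the absolutely continuous part of $H$ has a non-trivial fibre. For a.e.\ $E\in\Sigma$ we write the eigenvalues of the scattering matrix $S_E$ that differ from $1$ as $e^{-2\pi i\theta_j}$ with $\theta_j\in(-\frac12,\frac12]$, repeated according to multiplicity. Thus $\gamma(E)=\sum_j\theta_j^2$.

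Next, let $P=1_{(-\infty,E]}(H)$, $Q=1_{(-\infty,E]}(H')$ and $W=I-P-Q$. The space of zero modes is
\[
 \cZ=\ker W=\cZ_+\oplus\cZ_-,\qquad \cZ_+=\ran P\cap\ker Q,\qquad \cZ_-=\ker P\cap\ran Q .
\]
The spectral weight near $E$ is measured by the quadratic form
\[
 \rho_\eta(u)=\|1_{[E-\eta,E+\eta]}(H)u\|^2+\|1_{[E-\eta,E+\eta]}(H')u\|^2 .
\]
For a finite-dimensional subspace $\cY\subset\cZ$, let $\det_\cY\rho_\eta$ be the determinant of this form in an orthonormal basis of $\cY$; it is $1$ if $\cY=\{0\}$. With $\ln0=-\infty$ we define
\begin{equation}\label{eq:Gamma}
 \beta_\cY=\liminf_{\eta\downarrow0}\frac{\ln\det_\cY\rho_\eta}{\ln\eta},\qquad
 \beta(E)=\sup_\cY\beta_\cY\in[0,\infty],\qquad \Gamma(E)=\gamma(E)+\beta(E).
\end{equation}

\begin{theorem}[Upper bound]\label{thm:upper}
Assume \eqref{eq:V}. For a.e.\ $E\in\Sigma$ the following holds. For every family of containers and all particle numbers that realise the Fermi energy $E$,
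\[
 \limsup_{L\to\infty}\frac{\ln|\cS_L|^2}{\ln L}\le-\Gamma(E).
\]
\end{theorem}

\begin{theorem}[The optimal exponent]\label{thm:optimal}
Assume \eqref{eq:V} with $V_0=0$. Let $\cS_L^*(E)$ be the supremum of $|\cS_L|$ over all containers $H_L\ge-1$ of size $L$ and all $N$ with $N_L(E-1/L)\le N\le N_L(E+1/L)$. Then, for a.e.\ $E>0$, the exponent $\Gamma(E)$ is finite and
\[
 \lim_{L\to\infty}\frac{\ln\cS_L^*(E)^2}{\ln L}=-\Gamma(E).
\]
\end{theorem}

To express $\Gamma$ by phase shifts, let $\xi(E)$ be Krein's spectral shift function of the pair $H,H'$. A \emph{Friedel sequence} is a summable real sequence $(\kappa_j)$ which arises from $(\theta_j)$ by appending zeros and shifting entries by integers, and which obeys Friedel's sum rule $\sum_j\kappa_j=\xi(E)$. The numbers $-\pi\kappa_j$ are then a choice of phase shifts.

\begin{theorem}[Phase shifts]\label{thm:phases}
Assume \eqref{eq:V}. For a.e.\ $E\in\Sigma$ the following holds.
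\begin{enumerate}
\item[(i)] $\Gamma(E)$ is at least the infimum of $\sum_j\kappa_j^2$ over all Friedel sequences.
\item[(ii)] If $V_0=0$, then $\Gamma(E)=\sum_j\kappa_j^2$ for some Friedel sequence. Moreover, $\Gamma(E)=\gamma(E)$ if and only if $\cZ=\{0\}$, if and only if all $|\kappa_j|\le\frac12$.
\item[(iii)] If $V_0=0$ and $V$ is radial, then $\Gamma(E)=\pi^{-2}\sum_\ell m_\ell\,\delta_\ell(E)^2$. Here $m_\ell$ is the dimension of the space of spherical harmonics of degree $\ell$, and the branch of $\delta_\ell$ is the one for which $-\delta_\ell/\pi$ is the spectral shift function of the $\ell$th pair of radial operators.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) The operators of \cite{GKMO} are containers of size $cL$ for some $c>0$, with $N=N_L(E)$, and $\gamma$ vanishes outside $\Sigma$. Hence Theorem~\ref{thm:upper} contains \cite[Thm.~2.2]{GKMO}.

(ii) For $V_0=0$, Theorems~\ref{thm:optimal} and~\ref{thm:phases} show that $\gamma$ is the exponent of $\cS_L^*$ precisely when no phase shift $-\pi\kappa_j$ exceeds $\pi/2$ in modulus. If one does, then $\gamma$ is not the true exponent in any container, as expected in \cite{Ge}.

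(iii) The inequality in Theorem~\ref{thm:phases}\,(i) can be strict, so the sum rule alone does not give the optimal exponent. Take a radial potential with $|\delta_0|>\pi$, for instance a sufficiently high barrier of radius greater than $\pi/\sqrt E$ in $d=3$. Moving one unit from the entry $-\delta_0/\pi$ to an appended entry lowers the sum of squares.

(iv) The containers that give the lower bound are balls whose radius depends on the angular momentum, coupled to a bounded number of external levels. We do not prove that $\Gamma$ is attained by Dirichlet domains, and we prove no lower bound for $V_0\ne0$.
\end{remarks}

\section{Singular values of the overlap matrix}

Let $P_L$ and $Q_L$ project onto the spans of $\varphi_1,\dots,\varphi_N$ and $\psi_1,\dots,\psi_N$. Let $t_1\ge t_2\ge\cdots$ be the eigenvalues of $P_L(I-Q_L)P_L$. The singular values of the overlap matrix are $(1-t_j)^{1/2}$, $j\le N$, so that
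\begin{equation}\label{eq:product}
 |\cS_L|^2=\prod_j(1-t_j).
\end{equation}
The distribution of the $t_j$ will be compared with the functional
\[
 \cM(\varphi)=\frac1{2\pi}\sum_j\int_\R\varphi\Bigl(\frac{\sin^2\pi\theta_j}{\cosh^2\pi x}\Bigr)\dd x .
\]
The Taylor series of $\arcsin^2$ gives, as in \cite{GKMO,FP},
\begin{equation}\label{eq:Mgamma}
 \cM\bigl(-\ln(1-t)\bigr)=\sum_{n\ge1}\frac1n\,\cM(t^n)=\gamma(E).
\end{equation}
The following two theorems separate the first few factors in \eqref{eq:product} from the others.

\begin{theorem}\label{thm:sv-upper}
In the situation of Theorem~\ref{thm:upper} we have
\begin{equation}\label{eq:sv-upper}
 \liminf_{L\to\infty}\frac{\sum_j\varphi(t_j)}{\ln L}\ge\cM(\varphi)
 \qquad\text{and}\qquad
 \limsup_{L\to\infty}\frac{\sum_{j\le k}\ln(1-t_j)}{\ln L}\le-\beta_\cY
\end{equation}
for every continuous non-decreasing $\varphi$ on $[0,1]$ that vanishes near $0$, and every subspace $\cY\subset\cZ$ of finite dimension $k$.
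\end{theorem}

\begin{theorem}\label{thm:sv-lower}
Let $V_0=0$. For a.e.\ $E>0$, the numbers $k=\dim\cZ$ and $\beta(E)$ are finite, and every sequence $L\to\infty$ has a subsequence with the following property. There are $\delta>0$, $q<1$, containers $H_L\ge-1$ of size $\delta L$ and particle numbers $N_L(E-1/L)\le N\le N_L(E+1/L)$ such that
\[
 \prod_{j\le k}(1-t_j)\ge L^{-\beta(E)+o(1)},\qquad t_{k+1}\le q,\qquad
 \sum_jt_j^n\le\bigl(\cM(t^n)+o(1)\bigr)\ln L\quad(n\in\N).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\varphi(t)\le-\ln(1-t)$, then \eqref{eq:product} gives
\[
 \ln|\cS_L|^2\le\sum_{j\le k}\ln(1-t_j)-\sum_j\varphi(t_j)+k\varphi(1).
\]
Apply \eqref{eq:sv-upper}, let $\varphi$ increase to $-\ln(1-t)$, and take the supremum over $\cY$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
The upper bound is Theorem~\ref{thm:upper} for nearly maximising containers. For the containers of Theorem~\ref{thm:sv-lower} and every $m\in\N$,
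\[
 -\sum_{j>k}\ln(1-t_j)\le\sum_{n\le m}\frac1n\sum_jt_j^n+\frac{q^m}{1-q}\sum_jt_j .
\]
Hence $|\cS_L|^2\ge L^{-\Gamma(E)+o(1)}$ by \eqref{eq:Mgamma}. Given any sequence $L_i\to\infty$, use this with $L=L_i\ln L_i$. Since $\delta L\ge L_i$ eventually, we obtain $\cS_{L_i}^*(E)^2\ge L_i^{-\Gamma(E)+o(1)}$ along a subsequence. This proves the claim.
\end{proof}

Theorems~\ref{thm:sv-upper} and~\ref{thm:sv-lower} are proved in the next two sections, and Theorem~\ref{thm:phases} in the last one. Constants $C,c>0$ never depend on $L$ or $\eta$, and $\asymp$ denotes two-sided bounds with such constants. We write $s_j(\cdot)$ for singular values in decreasing order and $\|\cdot\|_n$ for Schatten norms.

\section{Proof of Theorem~\ref{thm:sv-upper}}

\subsection{From containers to infinite volume}

Throughout this subsection, $E\in\sigma(H)$, $p\in\N$ and $\delta>0$ are fixed, $H_L$ is a container of size $L\ge4r_0$, and $\delta/L\le\eta\le1$. We regard $\cH_L$ and $L^2(\R^d)$ as subspaces of one Hilbert space in which the two copies of $L^2(B_L)$ coincide. Functions of the operators are extended by zero.

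Choose $c_0$ such that $H^\pr+c_0\ge1$ and $H_L^\pr+c_0\ge1$. We call a function $f$ \emph{local} if $s\mapsto f(s^2-c_0)$ is bounded and continuous on $\R$ and has Fourier transform supported in $(-L/4,L/4)$.

\begin{lemma}\label{lem:local}
Let $f$ be local.
\begin{enumerate}
\item[(i)] If $v\in L^2(B_{L/2})$, then $f(H_L^\pr)v=f(H^\pr)v\in L^2(B_{3L/4})$.
\item[(ii)] $f(H_L)-f(H_L')$ and $f(H)-f(H')$ are the same operator in $L^2(B_{L/2})$, extended by zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fourier inversion and bounded pointwise approximation, it suffices to treat $f(\lambda)=\cos(t\sqrt{\lambda+c_0})$ with $|t|<L/4$. Put $K^\pr=(H^\pr+c_0)^{1/2}$. The operator $\cos(tK^\pr)$ enlarges supports by at most $|t|$. This is classical for bounded potentials, see \cite{Re}, and passes to $V_0$ by truncation and monotone convergence of forms.

The function $w(t)=K^{-2}(I-\cos tK)v=\int_0^t(t-s)\cos(sK)v\dd s$ takes values in $D(H)$ with compact support in $B_L$. It solves $w''+(H+c_0)w=v$ with zero initial data. So it solves the same problem for $H_L$, and uniqueness gives (i). The same argument applies to $H'$. In Duhamel's formula
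\[
 \cos(tK)-\cos(tK')=\int_0^t\frac{\sin((t-s)K')}{K'}\,V\cos(sK)\dd s,
\]
the integrand acts in $L^2(B_{r_0+|t|})$. By (i) and its adjoint, it is unchanged if we pass to the container. This proves (ii).
\end{proof}

We use the notation $\psi_\eta(\lambda)=\psi((\lambda-E)/\eta)$ and
\[
 |\psi|_p=\max_{j\le p}\sup_{x\in\R}(1+|x|)^j|\psi^{(j)}(x)|,\qquad
 \omega_\eta(\lambda)=\Bigl(1+\eta^{-1}\bigl|\sqrt{\lambda+c_0}-\sqrt{E+c_0}\bigr|\Bigr)^{-1}.
\]

\begin{lemma}\label{lem:approx}
If $|\psi|_p<\infty$, there is a local $f$ with $|\psi_\eta-f|\le C|\psi|_p(L\eta)^{-p}\omega_\eta^p$. There is also a local $f$ with $f\asymp\omega_\eta^{2p}$. The constants are locally uniform in $E$.
\end{lemma}

\begin{proof}
Let $s_0=\sqrt{E+c_0}$, $g(s)=\psi((s^2-s_0^2)/\eta)$ and $D(s)=\eta+\bigl||s|-s_0\bigr|$. Since $\eta+|s^2-s_0^2|\ge c(1+|s|)D(s)$ and $D(s)\le C(1+|s|)$, the chain rule gives $|g^{(p)}|\le C|\psi|_pD^{-p}$. Moreover, $D(s)/D(s')\le1+|s-s'|/\eta$. Convolve $g$ with $L\phi(L\,\cdot)$, where $\phi$ is an even Schwartz function of integral one whose Fourier transform is supported in $(-\frac14,\frac14)$ and constant near $0$. All higher moments of $\phi$ vanish, so Taylor's formula gives the first claim. For the second, convolve $(\eta/D)^{2p}$ with a non-negative kernel that has the same Fourier support.
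\end{proof}

Let $n_p(x)^2=\|\omega_\eta^p(H)x\|^2+\|\omega_\eta^p(H')x\|^2$. We define $n_{p,L}$ and $\rho_{\eta,L}$ like $n_p$ and $\rho_\eta$, with $H_L^\pr$ in place of $H^\pr$.

\begin{corollary}\label{cor:transfer}
Let $P_L$ be a projection that commutes with $H_L$ and lies between $1_{(-\infty,E-\eta]}(H_L)$ and $1_{(-\infty,E+\eta]}(H_L)$, and let $Q_L$ have the same properties for $H_L'$.
\begin{enumerate}
\item[(i)] $\|\omega_\eta^p(H_L^\pr)v\|\asymp\|\omega_\eta^p(H^\pr)v\|$ for $v\in L^2(B_{L/2})$.
\item[(ii)] The distances of $(P-Q)x$ and $(P_L-Q_L)x$ from $L^2(B_{L/2})$ are at most $Cn_p(x)$ and $Cn_{p,L}(x)$, respectively. The distance of $u\in\cZ$ from $L^2(B_{L/2})$ is at most $Cn_p(u)$.
\item[(iii)] If $v,v'$ both lie in $L^2(B_{L/2})$ or both lie in $\cZ$, then
\[
 \|(P_L-P)v\|\le Cn_p(v),\qquad |\la v',(P_L-P)v\ra|\le Cn_p(v')n_p(v),
\]
and the same holds for $Q_L-Q$.
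\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from the two lemmas. Lemma~\ref{lem:approx}, applied to a smooth step function, gives a local $f$ with $|f-1_{(-\infty,E]}|\le C\omega_\eta^{2p}$. Then $P_L-f(H_L)=\omega_\eta^p(H_L)D\,\omega_\eta^p(H_L)$ with $\|D\|\le C$, and likewise for $P$, $Q$ and $Q_L$. With Lemma~\ref{lem:local} this proves the first statement in (ii), and (iii) for $L^2(B_{L/2})$.

If $u=u_++u_-$ with $u_\pm\in\cZ_\pm$, then $u=(P-Q)(u_+-u_-)$ and $n_p(u_+-u_-)=n_p(u)$. This completes (ii). In particular, $u=v+r$ with $v\in L^2(B_{L/2})$ and $n_p(v)+\|r\|\le Cn_p(u)$, which gives (iii) for $\cZ$.
\end{proof}

For $\alpha<\alpha'$ we set
\[
 X_\eta^{\alpha,\alpha'}=1_{(E+\alpha'\eta,\infty)}(H')\,1_{(-\infty,E+\alpha\eta]}(H),
\]
and we write $X_{\eta,L}^{\alpha,\alpha'}$ for the same product in the container.

\begin{corollary}\label{cor:sv}
Let $\alpha<\tilde\alpha<\tilde\alpha'<\alpha'$. Then, uniformly in $j$,
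\[
 s_j(X_{\eta,L}^{\alpha,\alpha'})\le s_j(X_\eta^{\tilde\alpha,\tilde\alpha'})+C(L\eta)^{-p},\qquad
 s_j(X_\eta^{\alpha,\alpha'})\le s_j(X_{\eta,L}^{\tilde\alpha,\tilde\alpha'})+C(L\eta)^{-p}.
\]
\end{corollary}

\begin{proof}
Choose smooth $\psi^\pm$ with $1_{(-\infty,\alpha]}\le\psi^-\le1_{(-\infty,\tilde\alpha]}$ and $1_{(\alpha',\infty)}\le\psi^+\le1_{(\tilde\alpha',\infty)}$. The singular values of
\[
 \psi_\eta^+(H')\psi_\eta^-(H)=\psi_\eta^+(H')\bigl(\psi_\eta^-(H)-\psi_\eta^-(H')\bigr)
\]
lie between those of $X_\eta^{\alpha,\alpha'}$ and $X_\eta^{\tilde\alpha,\tilde\alpha'}$, and similarly in the container. By the two lemmas, the right-hand side differs from its container version by at most $C(L\eta)^{-p}$ in norm.
\end{proof}

\subsection{Infinite-volume trace asymptotics}\label{ssec:traces}

The bounded operators $h^\pr=e^{-E}-e^{-H^\pr}$ have the same spectral projections as $H^\pr$, with $E$ moved to $0$. Their difference is trace class by Duhamel's formula and \cite[Thm.~B.9.2]{Si}. By the invariance principle, their scattering matrix and spectral shift function at $0$ are $S_E$ and $\xi(E)$. Write $h'-h=G^*JG$ with $G$ Hilbert--Schmidt and $J=J^*=J^{-1}$, and set
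\[
 M(z)=J+G(h-z)^{-1}G^*,\qquad \mu(\cdot)=G1_{(\cdot)}(h)G^*,\qquad \mu'(\cdot)=JG1_{(\cdot)}(h')G^*J .
\]
We use the following facts from trace-class scattering theory \cite[Chaps.~5--8]{Ya1}. They hold for a.e.\ $E$, and also with $h$ and $h'$ interchanged.

The point $0$ is not an eigenvalue of $h$ or $h'$. The distribution functions of $\mu$ and $\mu'$ have derivatives $A$ and $A'$ at $0$ in trace norm. As $y\downarrow0$, the operators $M(\pm iy)$ converge in norm to invertible operators $M_\pm$, and $M(iy)-M(-iy)\to2\pi iA$ in trace norm. Furthermore,
\begin{equation}\label{eq:scatt}
 A'=M_-^{-1}AM_+^{-1},\qquad S_E-I\cong-2\pi iA^{1/2}M_+^{-1}A^{1/2},\qquad
 \pi\xi(E)=\lim_{y\downarrow0}\arg\det\bigl(JM(iy)\bigr).
\end{equation}
Here $\cong$ is unitary equivalence up to kernels, and the argument tends to $0$ as $y\to\infty$. In particular, $\tr(AA')^n=\sum_j(\pi^{-1}\sin\pi\theta_j)^{2n}$.

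The next lemma is a version of the main theorem of \cite{FP} without H\"older continuity. For $V\ge0$ it is essentially contained in \cite{GKMO}.

\begin{lemma}\label{lem:bulk}
Let $\alpha<\alpha'$ and let $\varphi(t)/t$ be continuous on $[0,1]$. Then
$\tr\varphi(|X_\eta^{\alpha,\alpha'}|^2)=(\cM(\varphi)+o(1))\ln(1/\eta)$ as $\eta\downarrow0$.
\end{lemma}

\begin{proof}
By the Weierstrass theorem it suffices to take $\varphi(t)=t^n$. We have $X_\eta^{\alpha,\alpha'}=\chi'\chi$ with $\chi=1_{(-\infty,e-\eta']}(h)$ and $\chi'=1_{(e+\eta',\infty)}(h')$, where $e=O(\eta)$ and $\eta'\asymp\eta$. Differentiating $e^{-th'}\chi'\chi e^{th}$ gives
\[
 \chi'\chi=\int_0^\infty e^{-t(h'-e)}\chi'G^*J\,G\chi e^{t(h-e)}\dd t .
\]
Therefore, with $k(t)=G\chi e^{t(h-e)}G^*$ and $k'(t)=JG\chi'e^{-t(h'-e)}G^*J$,
\[
 \tr|\chi'\chi|^{2n}=\int_{(0,\infty)^{2n}}\tr\bigl\{k(t_1+t_2)k'(t_2+t_3)\cdots k'(t_{2n}+t_1)\bigr\}\dd t .
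\]
Integration by parts in the spectral representation shows that $\|k^\pr(t)\|_1\le Ce^{-\eta't/2}/(1+t)$. It also shows that $tk^\pr(t)\to A^\pr$ in trace norm if $t\to\infty$ and $\eta t\to0$.

Substitute $t_j=t_1u_j$, where $u_1=u_{2n+1}=1$. The integrand is then dominated by
\[
 C\,\frac{(1+u_2)\,e^{-\eta't_1/2}}{1+t_1(1+u_2)}\dd t_1\dd m(u),\qquad
 \dd m(u)=\frac{\dd u_2\cdots\dd u_{2n}}{\prod_{j=1}^{2n}(u_j+u_{j+1})} .
\]
In the variables $y_j=\ln u_j$, the density of $m$ is $\prod_j(2\cosh\frac{y_j-y_{j+1}}2)^{-1}$. It decays exponentially, and Fourier transformation gives the total mass $(2\pi)^{-1}\int_\R(\pi/\cosh\pi x)^{2n}\dd x$. Thus the regions $t_1<1$ and $t_1>1/\eta$ contribute $O(1)$. In the remaining region put $t_1=\eta^{-s}$ with $0<s<1$. By dominated convergence, its contribution divided by $\ln(1/\eta)$ tends to $\tr(AA')^n$ times the mass of $m$. This is $\cM(t^n)$.
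\end{proof}

\subsection{The perturbed Fermi level and the zero modes}

The following lemma replaces the bounds on the finite-volume spectral shift function that led to subsequences in \cite{GKMO}.

\begin{lemma}\label{lem:fermi}
For a.e.\ $E\in\Sigma$, condition \eqref{eq:fermi} implies the same condition for $N_L'$.
\end{lemma}

\begin{proof}
Let $\eta=L^{-a}$. At least $N_L(E+\eta/4)-N_L'(E+\eta)$ singular values of $X_{\eta,L}^{1/4,1}$ equal $1$. By Corollary~\ref{cor:sv} and Lemma~\ref{lem:bulk}, this number is at most $C\ln L$.

For a.e.\ $E\in\Sigma$ there are a compactly supported $v\in L^2(\R^d)$ and $c>0$ such that $E$ is a density point of the set where the spectral measure of $v$ for $H$ has density greater than $c$. Let $a<a'<1$ and divide $(E+\eta/8,E+\eta/4)$ into equal intervals of length $\asymp L^{-a'}$. For at least half of them, the middle third has spectral measure at least $cL^{-a'}$. Apply Lemmas~\ref{lem:local} and~\ref{lem:approx}, with $p$ large, to a smooth bump supported in such an interval. It follows that the interval contains an eigenvalue of $H_L$. Hence
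\[
 N_L'(E+\eta)\ge N_L(E+\eta/8)+cL^{a'-a}-C\ln L\ge N
\]
for large $L$. In the same way, $N_L'(E-\eta)\le N_L(E-\eta/4)+C\ln L\le N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sv-upper}]
Let $0<a'<a<1$ and $\eta=L^{-a}$. By Lemma~\ref{lem:fermi}, Corollary~\ref{cor:transfer} applies to $P_L$ and $Q_L$. Moreover,
\[
 t_j^{1/2}\ge s_j(X_{\eta,L}^{-1,1})\ge s_j(X_\eta^{-2,2})-o(1)
\]
uniformly in $j$. By Lemma~\ref{lem:bulk}, the limit inferior in \eqref{eq:sv-upper} is at least $a\,\cM(\varphi((\,\cdot-\varepsilon)_+))$ for every $\varepsilon>0$. Let $\varepsilon\downarrow0$ and $a\uparrow1$.

For the second claim we may assume $t_1<1$. Let $W_L=I-P_L-Q_L$. We have
\[
 I-W_L^2=(P_L-Q_L)^2=P_L(I-Q_L)P_L+(I-P_L)Q_L(I-P_L).
\]
Since $P_L$ and $Q_L$ have equal rank, the singular values of $W_L$ below $1$ are the numbers $(1-t_j)^{1/2}<1$, each taken twice. Let $u_1,\dots,u_k$ be an orthonormal basis of $\cY$ that diagonalises $\rho_{L^{-a'}}$, and put $\varepsilon_i=n_p(u_i)$. Since $Wu_i=0$, Corollary~\ref{cor:transfer}\,(iii) gives
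\[
 \|W_Lu_i\|\le C\varepsilon_i,\qquad|\la u_i,W_Lu_j\ra|\le C\varepsilon_i\varepsilon_j .
\]
Define $T$ by $Tu_i=u_i/\varepsilon_i$ and $T=I$ on $\cY^\perp$. Then $\|TW_LT\|\le C$, and $TW_LT-W_L$ has rank at most $2k$. Both operators equal the identity outside a finite-dimensional subspace, in which $s_{j+2k}(TW_LT)\le s_j(W_L)$. It follows that
\[
 \prod_i\varepsilon_i^{-2}\prod_j(1-t_j)=|\det(TW_LT)|\le C\prod_{j>k}(1-t_j).
\]
Finally, $\varepsilon_i^2\le\rho_{L^{-a'}}(u_i)+CL^{-2p(a-a')}$, and therefore
\[
 \prod_{j\le k}(1-t_j)\le C\bigl(\det\nolimits_\cY\rho_{L^{-a'}}+L^{-2p(a-a')}\bigr).
\]
As $p$ is arbitrary and $a'$ can be taken close to $1$, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:sv-lower}}

Throughout this section, $V_0=0$.

\subsection{The structure of the zero modes}\label{ssec:structure}

We now use the factorisation $V=GJG$ with $G=|V|^{1/2}$ and $J=\pm1$, and put $M(z)=J+G(H-z)^{-1}G$. Let $\mathcal F\colon L^2(\R^d)\to L^2((0,\infty);L^2(\mathbb S^{d-1}))$ be the usual diagonalisation of $H$, and let $F(\lambda)x=(\mathcal FGx)(\lambda)$.

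The following facts are standard, see \cite{Ya2} and \cite[Chap.~14]{Ho}. The function $F$ is analytic near $(0,\infty)$ in Hilbert--Schmidt norm. The function $M$ continues analytically across $(0,\infty)$ from either side. Its boundary values $M_\pm$ are invertible, and
\[
 M_+-M_-=2\pi iF^*F,\qquad S_\lambda=I-2\pi iF(\lambda)M_+(\lambda)^{-1}F(\lambda)^*,\qquad \lim_{\lambda\to\infty}\|S_\lambda-I\|=0 .
\]
On $(0,\infty)$ the operator $H'$ is absolutely continuous, and $JG1_{(\cdot)}(H')GJ$ has the density $M_-^{-1}F^*FM_+^{-1}$. For $R\ge1$ and intervals $\Delta$ in a compact subset of $(0,\infty)$, the Agmon--Hörmander estimate gives
\begin{equation}\label{eq:AH}
 \|1_\Delta(H^\pr)1_{B_R}\|^2\le CR\,|\Delta| .
\end{equation}

By the analytic Fredholm theorem, $-1\in\sigma(S_E)$ only for a discrete set of energies. We fix $E>0$ outside this set and outside the null set of Subsection~\ref{ssec:traces}. In a closed disc about $E$ we can then write $S_z=e^{-2\pi i\Theta(z)}$, where $\Theta(z)$ is analytic and $\|\Theta(z)\|\le\theta_0<\frac12$. The non-zero eigenvalues of $\Theta=\Theta(E)$ are the $\theta_j$.

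Pushnitski \cite{Pu1,Pu2} proved that the essential spectrum of $P-Q$ is $[-\varkappa,\varkappa]$ with $\varkappa=\frac12\|S_E-I\|$. Here $\varkappa<1$. Since $W^2=I-(P-Q)^2$, we conclude that $k=\dim\cZ<\infty$ and
\begin{equation}\label{eq:fredholm}
 \|v-\Pi v\|\le C\|Wv\|\qquad(v\in L^2(\R^d)),
\end{equation}
where $\Pi$ is the orthogonal projection onto $\cZ$. For $u\in L^2(\R^d)$ and $z$ non-real, the resolvent identity allows us to define
\begin{equation}\label{eq:phi}
 \phi_u(z)=F(z)JG(H'-z)^{-1}u=F(z)M(z)^{-1}G(H-z)^{-1}u .
\end{equation}

\begin{lemma}\label{lem:structure}
For $u\in\cZ_\pm$ we have, in the disc and with principal branches,
\begin{equation}\label{eq:expansion}
 \phi_u(z)=\bigl(\pm(E-z)\bigr)^{\pm\Theta(z)}\sum_{n\ge0}a_n(u)(z-E)^n .
\end{equation}
There is $n_0$ such that, for small $\eta$ and uniformly in $u\in\cZ_\pm$,
\begin{equation}\label{eq:rho}
 \rho_\eta(u)\asymp\sum_{n\le n_0}\|\eta^{n+1/2\pm\Theta}a_n(u)\|^2,\qquad \|u\|^2\asymp\sum_{n\le n_0}\|a_n(u)\|^2 .
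\end{equation}
\end{lemma}

\begin{proof}
We treat $u\in\cZ_+$; for $\cZ_-$ the two sides of $E$ are interchanged. The function $g(z)=JG(H'-z)^{-1}u$ is analytic off $[E,\infty)$, and $f(z)=G(H-z)^{-1}u$ is analytic off $[0,E]$. Since $SFM_-^{-1}=FM_+^{-1}$, we have $\phi_u(\lambda+i0)=S_\lambda\phi_u(\lambda-i0)$ for $\lambda>E$. So $(E-z)^{-\Theta(z)}\phi_u(z)$ is analytic in the punctured disc. By \eqref{eq:AH}, $g$ is $O(|z-E|^{-1/2})$ for $\re z\le E$, and so is $f$ for $\re z\ge E$. As $\theta_0<\frac12$, the singularity is removable. This proves \eqref{eq:expansion}.

For $0<\lambda<E$ we have $u=(H-\lambda)(H'-\lambda)^{-1}u+Gg(\lambda)$. After projection onto an interval $\Delta\ni\lambda$, the first term has norm $O(|\Delta|)$. Lebesgue differentiation gives
\begin{equation}\label{eq:Fu}
 (\mathcal Fu)(\lambda)=\phi_u(\lambda)\qquad\text{for a.e.\ }\lambda\in(0,E).
\end{equation}
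For $\lambda>E$ we use $u=(H'-\lambda)(H-\lambda)^{-1}u-GJf(\lambda)$ in the same way. The spectral density of $u$ for $H'$ is therefore $\|FM_+^{-1}f(\lambda)\|^2$. Altogether,
\[
 \rho_\eta(u)=\int_{-\eta}^\eta\|\phi_u(E+s+i0)\|^2\dd s\asymp\int_{-\eta}^\eta\Bigl\||s|^{\Theta}\sum_na_n(u)s^n\Bigr\|^2\dd s,
\]
because $|s|^{\Theta(E+s)}|s|^{-\Theta}=I+O(|s|^{1-2\theta_0}|\ln|s||)$.

By \eqref{eq:Fu} and analyticity, $u=0$ if all $a_n(u)$ vanish. Since $\cZ_+$ has finite dimension, the second relation in \eqref{eq:rho} holds for some $n_0$. The terms with $n\le n_0$ in the last integral give the sum in \eqref{eq:rho}, by the spectral theorem for $\Theta$, scaling, and the equivalence of norms on polynomials of degree $n_0$. This sum is at least $c\eta^{2n_0+1+2\theta_0}\|u\|^2$. The remaining terms give $O(\eta^{2n_0+3-2\theta_0})\|u\|^2$, which is negligible.
\end{proof}

For a bounded self-adjoint operator $D$ and a finite-dimensional subspace $\cA$, let $\Lambda(\cA,D)$ be the multiset that has $\dim(\cA\cap\ran1_{[t,\infty)}(D))$ elements in $[t,\infty)$ for every $t$. Set
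\[
 \cZ_\pm^n=\{u\in\cZ_\pm:a_j(u)=0\text{ for }j<n\},\qquad\cA_n^\pm=a_n(\cZ_\pm^n).
\]

\begin{corollary}\label{cor:beta}
For $p\ge n_0+2$ we have $n_p^2\asymp\rho_\eta$ on $\cZ$. Moreover, $\det_\cZ\rho_\eta=\eta^{\beta(E)+o(1)}$ and
\begin{equation}\label{eq:beta}
 \beta(E)=\sum_\pm\sum_{n\ge0}\ \sum_{t\in\Lambda(\cA_n^\pm,\pm\Theta)}(2n+1+2t).
\end{equation}
\end{corollary}

\begin{proof}
The spaces $\cZ_+$ and $\cZ_-$ are orthogonal for $\rho_\eta$. By \eqref{eq:rho}, $\rho_{s\eta}\le Cs^{2n_0+2}\rho_\eta$ on $\cZ$ for all $s\ge1$. Summation over dyadic $s$ gives the first claim.

The form $\|\eta^Dx\|^2$ is at most $\eta^{2t}\|x\|^2$ on $\cA\cap\ran1_{[t,\infty)}(D)$, and at least $c_t\eta^{2t}\|x\|^2$ on a complement in $\cA$. By the min-max principle, its eigenvalues on $\cA$ are $\eta^{2t+o(1)}$ with $t\in\Lambda(\cA,D)$. Apply this to $D=\bigoplus_{n\le n_0}(n+\frac12\pm\Theta)$, whose $n$th block has spectrum in $(n,n+1)$. It shows that $\ln\det_\cZ\rho_\eta/\ln\eta$ tends to the right-hand side of \eqref{eq:beta}. Since $\rho_\eta\le2\|\cdot\|^2$, Fischer's inequality gives $\det_\cZ\rho_\eta\le2^k\det_\cY\rho_\eta$. Hence $\beta(E)=\beta_\cZ$.
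\end{proof}

\subsection{Containers with a spectral gap}

For the rest of this section, $\eta=1/L$ and $p>\max\{d,n_0+1\}$. The length $L$ runs through a given sequence, and we pass to subsequences without changing the notation. For containers of size $\delta L$, Corollary~\ref{cor:transfer}\,(i) gives
\begin{equation}\label{eq:trace}
 \tr\bigl\{G\omega_s^{2p}(H_L^\pr)G\bigr\}\le C\tr\bigl\{G\omega_s^{2p}(H^\pr)G\bigr\}\le Cs\qquad(\eta\le s\le1).
\end{equation}
In the last step we used that the spectral densities are bounded in trace norm near $E$, and that $G(H^\pr+c_0)^{-p/2}$ is Hilbert--Schmidt \cite[Thm.~B.9.1]{Si}.

We temporarily allow the two gases to have different particle numbers.

\begin{definition}
A \emph{configuration} consists of $L$-independent numbers $\delta,\sigma>0$, $r\in\N_0$ and $b,b'\in[-1+\sigma,1-\sigma]$, together with containers $H_L\ge-C\eta$ of size $\delta L$ in subspaces of $L^2(\R^d)\oplus\C^r$. We require that
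\begin{enumerate}
\item[(i)] neither $H_L$ nor $H_L'$ has spectrum at distance less than $\sigma\eta$ from $E+b\eta$ or from $E+b'\eta$;
\item[(ii)] both operators have $O(1)$ eigenvalues between these two energies, and $N_L(\lambda)=O(L^d)$ for each $\lambda$.
\end{enumerate}
We then put $P_L=1_{(-\infty,E+b\eta]}(H_L)$, $Q_L=1_{(-\infty,E+b'\eta]}(H_L')$ and $W_L=I-P_L-Q_L$.
\end{definition}

\begin{lemma}\label{lem:base}
There is a configuration with $b=b'$.
\end{lemma}

\begin{proof}
In the sector of angular momentum $\ell$, the Dirichlet Laplacian on $B_R$ has the eigenvalues $(j/R)^2$, where $j$ runs through the positive zeros of the Bessel function $J_{\ell+d/2-1}$. (For $d=1$ the sectors are the even and the odd functions.) These zeros are more than $3$ apart. We can therefore choose $R_\ell\in[L,L+2/\sqrt E]$ such that $\sqrt ER_\ell$ has distance at least $1$ from all of them. Let $H_L$ be the direct sum of the sectors, with radius $R_\ell$ in the $\ell$th one. This is a container of size $L$ with $N_L(\lambda)=O(L^d)$. It has no spectrum in $[E-2c\eta,E+2c\eta]$ for some $c\in(0,\frac12)$.

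Let $\psi$ be a normalised eigenvector of $H_L'$ with eigenvalue $\lambda\in[E-c\eta,E+c\eta]$. Then $\psi=-(H_L-\lambda)^{-1}V\psi$, and \eqref{eq:trace} gives
\[
 1\le\|(H_L-\lambda)^{-1}G\|^2\|G\psi\|^2\le C\eta^{-1}\|G\psi\|^2 .
\]
Again by \eqref{eq:trace}, the sum of $\|G\psi\|^2$ over these eigenvectors is at most $C\eta$. So their number is bounded. Along a subsequence the rescaled eigenvalues $(\lambda-E)/\eta$ converge, and we choose $b\in(-c,c)$ away from the limits.
\end{proof}

\begin{lemma}\label{lem:bulk-upper}
In every configuration, $X_L=(I-Q_L)P_L$ satisfies
\[
 \tr|X_L|^{2n}\le(\cM(t^n)+o(1))\ln L,\qquad
 \|\omega_\eta^p(H_L')X_L\|_2+\|X_L\omega_\eta^p(H_L)\|_2\le C .
\]
The same holds with the roles of $H_L,P_L$ and $H_L',Q_L$ interchanged.
\end{lemma}

\begin{proof}
Changes of bounded rank are irrelevant, so let $b=b'$. Let $I_i$ be the set where $2^{-i}<|\lambda-E-b\eta|\le2^{1-i}$ for $i\ge1$, and let $I_0$ be the set where this distance exceeds $1$. Only indices $i\le\log_2L+C$ meet the spectra. For eigenvectors of $H_L$ and $H_L'$ with eigenvalues $\lambda\ne\lambda'$ we have $\la\psi,\varphi\ra=\la\psi,V\varphi\ra/(\lambda'-\lambda)$. Together with \eqref{eq:trace} this gives
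\[
 \|1_{I_j}(H_L')X_L1_{I_i}(H_L)\|_2\le C\,\frac{2^{-(i+j)/2}}{2^{-i}+2^{-j}}\le C2^{-|i-j|/2}.
\]
The second claim follows by summation. We also obtain $\|X_L-X_{L^{-a},L}^{-2,2}\|_2^2\le C(1-a)\ln L+C$ for $a<1$, with $C$ independent of $a$. Since the ranks are $O(L^d)$, Corollary~\ref{cor:sv} with a large exponent gives $\|X_{L^{-a},L}^{-2,2}\|_{2n}\le\|X_{L^{-a}}^{-1,1}\|_{2n}+o(1)$. Now use Lemma~\ref{lem:bulk} and let $a\uparrow1$.
\end{proof}

\subsection{The defect of a configuration}

On $L^2(\R^d)\oplus\C^r$ we introduce the Hilbert norm
\[
 [x]^2=\|x-\Pi x\|^2+\rho_\eta(\Pi x)\le2\|x\|^2 .
\]
It scales out the smallness that the zero modes force on the overlap matrix. For $0<\delta'\le\delta$, let $\chi$ denote the projection onto the orthogonal complement of $L^2(B_{\delta'L})$.

\begin{lemma}\label{lem:norm}
In every configuration the following holds for $x,y\in\cH_L$.
\begin{enumerate}
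\item[(i)] $|\la y,W_Lx\ra|\le C[y][x]$ and $n_{p,L}(x)\le C[x]$.
\item[(ii)] $\|\chi\,\psi_\eta(H_L^\pr)x\|\le C_{\delta'}|\psi|_p[x]$.
\item[(iii)] There is $K\ge1$ such that $[x]\le C\bigl(\|W_Lx\|+\rho_{K\eta,L}(x)^{1/2}\bigr)$ for $x\in\ran P_L\cup\ran Q_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first inequality, split off $\Pi x$ and $\Pi y$ and use Corollaries~\ref{cor:transfer}\,(iii) and~\ref{cor:beta}. Next, regard $H_L$ as a container of size $\delta'L$, and let $v$ be the restriction of $\Pi x$ to $B_{\delta'L/2}$. The same corollaries give $\|x-v\|+n_{p,L}(v)\le C[x]$, which completes (i). If $f$ is the local approximation of $\psi_\eta$ from Lemma~\ref{lem:approx}, then $\chi f(H_L^\pr)v=0$. This proves (ii).

For (iii), put $\varepsilon=\|W_Lx\|+n_{p+1,L}(x)$. We have $x=\pm(P_L-Q_L)x-W_Lx$. So Corollary~\ref{cor:transfer}, used with $p+1$, provides $v\in L^2(B_{\delta L/2})$ with $\|x-v\|\le C\varepsilon$, and then gives $n_{p+1}(v)+\|Wv\|\le C\varepsilon$. By \eqref{eq:fredholm}, $\|v-\Pi v\|\le C\varepsilon$. Hence $\rho_\eta(\Pi v)^{1/2}\le Cn_{p+1}(\Pi v)\le C\varepsilon$, and so $[x]\le C\varepsilon$. Finally,
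\[
 n_{p+1,L}(x)\le\rho_{K\eta,L}(x)^{1/2}+CK^{-1}n_{p,L}(x),
\]
and by (i) the last term can be absorbed if $K$ is large.
\end{proof}

Equip $\ran P_L$ and $\ran Q_L$ with the norm $[\,\cdot\,]$. Let $O_L\colon\ran P_L\to\ran Q_L$ be the operator that represents the original scalar product $\la y,x\ra$ with respect to these norms. Since $\la y,x\ra=-\la y,W_Lx\ra$, it is uniformly bounded. Note that $\|Q_Lx\|\le\sqrt2\,[O_Lx]$.

\begin{lemma}
Apart from a bounded number of them, the eigenvalues of $O_L^*O_L$ and $O_LO_L^*$ are bounded below by a positive constant.
\end{lemma}

\begin{proof}
For $x\in\ran P_L$ we have $x=X_Lx+Q_Lx=X_L^*x+P_LQ_Lx$. Lemma~\ref{lem:norm}\,(iii) thus gives
\[
 [x]\le C\bigl(\|Q_Lx\|+\|\omega_\eta^p(H_L')X_Lx\|+\|\omega_\eta^p(H_L)X_L^*x\|\bigr).
\]
By Lemma~\ref{lem:bulk-upper}, the last two terms contribute at most $\|x\|/2$ on a subspace of bounded codimension. If also $\Pi x=0$, then $\|x\|=[x]$, and therefore $[x]\le C[O_Lx]$. The adjoint is treated in the same way.
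\end{proof}

Along a subsequence, the exceptional eigenvalues converge. Let $\cX_+\subset\ran P_L$ and $\cX_-\subset\ran Q_L$ be the spectral subspaces of $O_L^*O_L$ and $O_LO_L^*$ for those eigenvalues that tend to zero, and let $\nu_\pm=\dim\cX_\pm$. Then
\begin{equation}\label{eq:defect}
 \nu_+-\nu_-=\tr P_L-\tr Q_L .
\end{equation}
We call $\nu_++\nu_-$ the \emph{defect}. A configuration is \emph{ordered} if $\nu_+>0$ implies $b\le b'$, and $\nu_->0$ implies $b'\le b$. The configuration of Lemma~\ref{lem:base} is ordered.

\subsection{Removing the defect}

We first show that a vector in $\cX_+$ can be detected far from the perturbation, at an energy inside the gap. Put
\[
 \cR(\psi)=\chi\bigl(\psi_\eta(H_L)-\psi_\eta(H_L')\bigr),\qquad r_\varepsilon(t)=\frac{\zeta(t)}{t-\varepsilon}\qquad(|\varepsilon-b'|\le\sigma/2).
\]
Here $\zeta$ is a fixed smooth function with $\zeta(t)=0$ for $|t-b'|\le2\sigma/3$ and $\zeta(t)=1$ for $|t-b'|\ge\sigma$. Thus $\zeta_\eta=1$ on both spectra.

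\begin{lemma}\label{lem:detect}
Let $b\le b'$, and let $x\in\cX_+$ with $[x]=1$ for each $L$. If $\delta'$ is small enough, then for every open interval $\Delta\subset(b',b'+\sigma/2)$,
\[
 \liminf_{L\to\infty}\ \sup_{\varepsilon\in\Delta}\|\cR(r_\varepsilon)x\|>0 .
\]
The same holds for $\cX_-$ with $b$ and $b'$ interchanged.
\end{lemma}

\begin{proof}
We have $\|W_Lx\|=\|Q_Lx\|\to0$, so $\rho_{K\eta,L}(x)\ge c$ by Lemma~\ref{lem:norm}\,(iii). Choose $\psi^-\in C_c^\infty((-2K,b'))$ equal to $1$ on $[-K,b'-\sigma]$, and $\psi^+\in C_c^\infty((b',2K))$ equal to $1$ on $[b'+\sigma,K]$. Since $b\le b'$,
\[
 \psi_\eta^+(H_L)x=0,\qquad\psi_\eta^-(H_L')x\to0,\qquad
 \|\psi_\eta^-(H_L)x\|^2+\|\psi_\eta^+(H_L')x\|^2\ge c-o(1).
\]
For $\delta'\le\delta/2$, Corollary~\ref{cor:transfer}\,(i) and \eqref{eq:AH} give
\[
 \|1_{[E-2K\eta,E+2K\eta]}(H_L^\pr)1_{B_{\delta'L}}\|^2\le C\|\omega_\eta^p(H^\pr)1_{B_{\delta'L}}\|^2\le C\delta'+o(1),
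\]
with $C$ independent of $\delta'$. For small $\delta'$ and large $L$ we conclude that
\begin{equation}\label{eq:detect}
 \|\cR(\psi^-)x\|+\|\cR(\psi^+)x\|\ge c .
\end{equation}

Fix $\varepsilon_0\in\Delta$. On the support of $\zeta$, the variable $y=1/(t-\varepsilon_0)$ is bounded and $\psi^\pm$ are smooth functions of $y$. Approximate them in $C^p$ by polynomials in $y$. Since $(t-\varepsilon_0)\partial_t=-y\partial_y$, this approximates $\zeta\psi^\pm$ in the norm $|\cdot|_p$ by combinations of the functions $\zeta y^n$. For $n\ge1$ these are multiples of $\varepsilon$-derivatives of $r_\varepsilon$. Hence $\zeta\psi^\pm$ lie in the $|\cdot|_p$-closure of the span of $\zeta$ and $\{r_\varepsilon\}_{\varepsilon\in\Delta}$.

The approximants do not depend on $L$. Moreover, $\cR(\zeta)=0$, and $\|\cR(\psi)x\|\le C|\psi|_p$ by Lemma~\ref{lem:norm}\,(ii). So the claim follows from \eqref{eq:detect}.
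\end{proof}

\begin{proposition}\label{prop:step}
For every ordered configuration with positive defect there is, along a subsequence, an ordered configuration with smaller defect.
\end{proposition}

\begin{proof}
By symmetry we may assume $\nu_+>0$, so that $b\le b'$. If also $\nu_->0$, then $b=b'$. Choose $x\in\cX_+$ with $[x]=1$. If $\nu_->0$, choose also $y\in\cX_-$ with $[y]=1$; otherwise all statements about $y$ are to be omitted.

\emph{Step 1: choice of a level.} By Lemma~\ref{lem:norm}\,(ii), the map $\varepsilon\mapsto\cR(r_\varepsilon)x$ is Lipschitz continuous, uniformly in $L$. So Lemma~\ref{lem:detect} gives, along a subsequence, a fixed interval in $(b'+\sigma/4,b'+\sigma/2)$ on which $\|\cR(r_\varepsilon)x\|\ge c$. Apply the lemma to $y$ on this interval. We obtain a fixed $\varepsilon$ and unit vectors $e=\chi e\in\cH_L$ with
\begin{equation}\label{eq:e}
 |\la e,\cR(r_\varepsilon)x\ra|\ge c,\qquad|\la e,\cR(r_\varepsilon)y\ra|\ge c .
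\end{equation}
Add one dimension to $\cH_L$, with unit vector $e_0$, and put
\[
 H_L(\tau)=H_L\oplus(E+\varepsilon\eta)+\tau\eta\bigl(\la e_0,\cdot\ra e+\la e,\cdot\ra e_0\bigr).
\]
This is a container of size $\delta'L$. For small fixed $\tau\ge0$ it forms a configuration with the same $b,b'$, in which the new level is empty in both gases. Denote its projections by $P_L(\tau)$ and $Q_L(\tau)$. In Steps 2 and 3 the constants do not depend on $\tau$.

\emph{Step 2: the defect does not increase.} For $\re z=E+b\eta$, Lemma~\ref{lem:norm}\,(ii) gives
\[
 \|\chi(H_L(0)-z)^{-1}w\|\le C[w]/(\eta+|\im z|).
\]
The coupling term has norm $\tau\eta$ and acts in $\ran\chi$. Integrating the iterated resolvent identity along this line, we find
\[
 |\la w',(P_L(\tau)-P_L)w\ra|\le C\tau[w'][w],\qquad\text{and hence}\qquad[(P_L(\tau)-P_L)w]\le C\tau[w].
\]
The same holds for $Q_L(\tau)$. So $P_L(\tau)$ and $Q_L(\tau)$ map the old ranges onto the new ones, and they change the norms and the operator $O_L$ by $O(\tau)$. For small $\tau$, neither $\nu_+$ nor $\nu_-$ increases. If one of them decreases, we are done.

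\emph{Step 3: the new eigenvectors.} Suppose that $\nu_\pm$ are unchanged. The new spaces $\cX_\pm(\tau)$ then have the same dimensions as $\cX_\pm$, and their unit vectors lie within $C\tau+o(1)$ of $\cX_\pm$. Hence there are $x_\tau\in\cX_+(\tau)$ and $y_\tau\in\cX_-(\tau)$ with $[x_\tau-x]+[y_\tau-y]\le C\tau+o(1)$.

The operator $H_L^\pr(\tau)$ has one eigenvalue $\lambda^\pr$ within $\tau\eta$ of $E+\varepsilon\eta$, with eigenvector
\[
 f^\pr=e_0-\tau\eta(H_L^\pr-\lambda^\pr)^{-1}e .
\]
By Lemma~\ref{lem:norm}\,(ii), $|\la f^\pr,w\ra|\le C[w]$ for all $w$. Since $f\perp x_\tau$, the same lemma gives
\[
 \la f',x_\tau\ra=\la f'-f,x_\tau\ra=\tau\bigl(\la e,\cR(r_\varepsilon)x\ra+O(\tau)+o(1)\bigr).
\]
Likewise, $f'\perp y_\tau$ gives $\la f,y_\tau\ra=-\tau\bigl(\la e,\cR(r_\varepsilon)y\ra+O(\tau)+o(1)\bigr)$. By \eqref{eq:e}, we could fix $\tau>0$ at the outset so small that both numbers stay away from zero as $L\to\infty$.

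\emph{Step 4: filling the level.} Replace $b'$ by $b'+3\sigma/4$. This adds $f'$ to $\ran Q_L(\tau)$. If $\nu_->0$, raise $b$ to the same value, which adds $f$ to $\ran P_L(\tau)$. We obtain a configuration.

Let $w+tf$ be a $[\,\cdot\,]$-unit vector in its space $\cX_+$, where $w\in\ran P_L(\tau)$, and $t=0$ if $\nu_-=0$. Taking the scalar product with $f$ shows that $t$ and $[w]$ are bounded. The scalar product with $y_\tau$ gives $t\la y_\tau,f\ra\to0$, so $t\to0$. The scalar products with $\ran Q_L(\tau)$ show that $w$ is within $o(1)$ of $\cX_+(\tau)$. The scalar product with $f'$ gives $\la f',w\ra\to0$. By Step 3, the vector is thus within $o(1)$ of the space $\cX_+(\tau)\cap\{f'\}^\perp$, which has dimension $\nu_+-1$. Hence $\nu_+$ has decreased.

By \eqref{eq:defect}, $\nu_-$ has decreased as well if it was positive, and is still zero otherwise. In both cases the new configuration is ordered.
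\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sv-lower}]
Lemma~\ref{lem:base} and finitely many applications of Proposition~\ref{prop:step} give a configuration without defect. By \eqref{eq:defect}, $P_L$ and $Q_L$ have the same rank $N=N_L(E+b\eta)$, and $\|O_L^{-1}\|\le C$. The bound on $\sum_jt_j^n$ is Lemma~\ref{lem:bulk-upper}.

Define positive operators $D_+$ on $\ran P_L$ and $D_-$ on $\ran Q_L$ by $[x]=\|D_\pm x\|$. The inverse of $Q_L\colon\ran P_L\to\ran Q_L$ has the singular values $(1-t_j)^{-1/2}$. It equals $D_+^{-1}YD_-^{-1}$ with $\|Y\|\le C$.

Let $\Pi_\pm$ project onto $\cZ_\pm$. By Corollary~\ref{cor:transfer}\,(iii), $\|\Pi_-P_L\|\to0$. So if $x\in\ran P_L$ and $[x]^2\le\lambda\|x\|^2$ with $\lambda\le\frac14$, then $\|\Pi_+x\|\ge\|x\|/2$ and $\rho_\eta(\Pi_+x)\le4\lambda\|\Pi_+x\|^2$. By the min-max principle, for $j\le\dim\cZ_+$ the $j$th smallest eigenvalue of $D_+^2$ is at least $\frac18$ times that of $\rho_\eta$ on $\cZ_+$, and all further eigenvalues are at least $\frac14$. The same holds for $D_-$ and $\cZ_-$. The inequalities of Horn and Ky Fan for singular values of products now give
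\[
 \prod_{j\le k}(1-t_j)\ge c\det\nolimits_\cZ\rho_\eta,\qquad 1-t_{k+1}\ge c .
\]
Corollary~\ref{cor:beta} completes the proof.
\end{proof}

\section{Relations to the scattering phase shifts}

\subsection{Counting zero modes}

Throughout this subsection, $V_0$ is general and we use the notation of Subsection~\ref{ssec:traces}. Put $m=\xi(E)-\sum_j\theta_j$. Under smoothness assumptions, the index in part (ii) of the next lemma was related to the scattering matrix in \cite{Pu3,Pu4}. Our proof adapts the Gohberg--Krupnik theory of Toeplitz operators with piecewise continuous symbols, see \cite{BS}.

\begin{lemma}\label{lem:index}
\begin{enumerate}
\item[(i)] Let $0<t<\frac12$ and $t\ne\frac12+\theta_j$ for all $j$. Then the vectors $u\in\cZ_+$ with $\rho_\eta(u)=O(\eta^{2t})$ form a space of dimension at least $m-\#\{j:\frac12+\theta_j<t\}$.
\item[(ii)] If $-1\notin\sigma(S_E)$, and if there is $s>0$ with $\rho_\eta(u)=O(\eta^{2s})$ for all $u\in\cZ$, then $\dim\cZ_+-\dim\cZ_-=m$.
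\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_l^2$ and $H_r^2$ be the vector-valued Hardy spaces of the left and right half-planes. For a symbol $a$ on $i\R$, let $T(a)$ be the Toeplitz operator in $H_l^2$. Put $w_l(z)=z/(z-1)$, $w_r(z)=z/(z+1)$ and $\vartheta(y)=2\arctan(1/y)$. Then $w_l^t/w_r^t=e^{-it\vartheta(y)}$ at $z=iy$. For $|t|<\frac12$, the kernel of $T_t=T(e^{-it\vartheta}M)$ is therefore isomorphic to
\[
 \mathcal K_t=\{g\in w_l^tH_l^2:\ Mg\in w_r^tH_r^2\}.
\]

\emph{Step 1: the index of $T_t$.} Suppose that each $\theta_j$ has a representative $\theta_j(t)$ modulo $1$ in $(t-\frac12,t+\frac12)$. By \eqref{eq:scatt}, the eigenvalues of $M_-^{-1}M_+$ other than $1$ are the $e^{2\pi i\theta_j}$, with algebraic multiplicities. So $M_-^{-1}M_+=e^{2\pi iX}$ with a trace-class operator $X$ that has spectrum in this interval and trace $\sum_j\theta_j(t)$. The symbol $a(y)=JM(iy)e^{-i\vartheta(y)X}$ is invertible and norm continuous, also at $y=0$. Moreover, $a-I$ has compact values and vanishes at infinity. Hence $JT_t-T(a)T(e^{i\vartheta(X-t)})$ is compact.

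For $|\re x|<\frac12$, the scalar symbol $e^{i\vartheta x}$ has real part bounded below by a positive constant, so $T(e^{i\vartheta x})$ is invertible. By the Riesz--Dunford calculus in $X-t$, so is $T(e^{i\vartheta(X-t)})$. Thus $T_t$ is Fredholm and has the index of $T(a)$.

Replace $a$ on a short interval $[-y_0,y_0]$ by its linear interpolation. The result is continuous in trace norm, and its index is minus the winding number of its determinant. The interpolated piece contributes $o(1)$ as $y_0\downarrow0$, because $\|a(y_0)-a(-y_0)\|_1\to0$. By \eqref{eq:scatt}, $\arg\det a$ increases by $\pi(\tr X-\xi(E))$ on each half-line. Therefore
\begin{equation}\label{eq:index}
 \operatorname{ind}T_t=\xi(E)-\sum_j\theta_j(t).
\end{equation}

\emph{Step 2: proof of (i).} Let $t>0$, $g\in\mathcal K_t$ and $f=Mg$. Define
\[
 u=\frac1{2\pi}\int_\R(h-iy)^{-1}G^*g(iy)\dd y=\frac1{2\pi}\int_\R(h'-iy)^{-1}G^*Jf(iy)\dd y .
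\]
The integrands agree by the resolvent identity. For all $\eta>0$,
\[
 \|1_{[-\eta,\eta]}(h^\pr)(h^\pr-iy)^{-1}G^*\|^2\le C\min\{|y|^{-1},\eta y^{-2}\}.
\]
By the Cauchy--Schwarz inequality, the integrals converge absolutely and $\rho_\eta(u)=O(\eta^{2t})$. Cauchy's theorem, in the left half-plane for the first integral and in the right one for the second, gives $u\in\ran P\cap\ker Q$. For non-real $z$ with $\re z<0$,
\[
 G(h-z)^{-1}u=\frac1{2\pi}\int_\R\frac{f(iy)-M(z)g(iy)}{iy-z}\dd y=-M(z)g(z).
\]
So $g\mapsto u$ is injective, and (i) follows from \eqref{eq:index}.

\emph{Step 3: proof of (ii).} We may assume $s<\frac12$. Let $u\in\cZ_+$. A dyadic decomposition of the spectrum shows that $g(z)=JG(h'-z)^{-1}u$ is $O(\min\{|z|^{s-1/2},|z|^{-1}\})$ in the left half-plane. The same bound holds for $M(z)g(z)=G(h-z)^{-1}u$ in the right one. Thus $g\in\mathcal K_t$ for $0<t<s$. If $g=0$, the two resolvents agree on $u$, so that $Pu=Qu$ and $u=0$. With Step 2 we get $\dim\mathcal K_t=\dim\cZ_+$ for $0<t<s$. Likewise $\dim\mathcal K_t'=\dim\cZ_-$, where the prime refers to the pair $h',h$.

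For that pair, $M$ is replaced by $-JM^{-1}J$. Since $M(iy)^*=M(-iy)$, the reflection $z\mapsto-z$ identifies $\ker T_t^*$ with $\mathcal K_{-t}'$. So $\dim\mathcal K_t-\dim\mathcal K_{-t}'=m$ for small $|t|$. The first dimension is non-increasing in $t$ and the second is non-decreasing. Hence both are constant near $t=0$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phases}\,(i)]
By \eqref{eq:index}, $m$ is an integer. Suppose that $m>0$. Append $m$ zeros to $(\theta_j)$, and label the $m$ smallest entries $\theta_1\le\dots\le\theta_m\le0$. Let $\varepsilon>0$. Lemma~\ref{lem:index}\,(i) allows us to choose linearly independent $u_m,\dots,u_1\in\cZ_+$, in this order, with $\rho_\eta(u_i)=O(\eta^{1+2\theta_i-\varepsilon})$. Hadamard's inequality gives $\beta(E)\ge\sum_{i\le m}(1+2\theta_i)$. So $\Gamma(E)\ge\sum_j\kappa_j^2$ for the Friedel sequence in which these $m$ entries are raised by one.

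If $-1$ is an eigenvalue of $S_E$ of multiplicity $m_0\ge0$, then interchanging $H$ and $H'$ replaces $m$ by $-m-m_0$. This settles the case $m<-m_0$. If $-m_0\le m\le0$, we change $|m|$ entries from $\frac12$ to $-\frac12$ and obtain a Friedel sequence with $\sum_j\kappa_j^2=\gamma(E)$.
\end{proof}

\subsection{Varying the Fermi energy}

Throughout this subsection, $V_0=0$ and we use the notation of Subsection~\ref{ssec:structure}.

\begin{lemma}\label{lem:ladder}
For a.e.\ $E>0$ we have $(n\pm\Theta)\cA_n^\pm\subset\cA_{n-1}^\pm$ for all $n\ge1$, and $\cA_0^+$ is orthogonal to $\frac{\pi\Theta}{\sin\pi\Theta}\cA_0^-$.
\end{lemma}

\begin{proof}
The family of projections onto the spaces $\cZ_\pm^n(E)$ is a function of $E$ with values in a separable metric space. A subset of $\R$ has only countably many points that are isolated from the left. Applying this to the preimages of a countable base, we see that all but countably many admissible $E$ have a sequence $E'\uparrow E$ with $\cZ_\pm^n(E')\to\cZ_\pm^n(E)$ for all $n$. Put $s=E-E'$.

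Let $u\in\cZ_\pm^n(E)$, and choose $u'\in\cZ_\pm^n(E')$ with $u'\to u$. On the boundary circle of our disc, $\|\phi_w\|\le C\|w\|$ for all $w\in\cZ_\pm(E)+\cZ_\pm(E')$. To see this, use one of the two expressions \eqref{eq:phi} on each half of the circle. By \eqref{eq:expansion} at $E'$ and the maximum principle,
\[
 \phi_{u'}(z)=\bigl(\pm(E'-z)\bigr)^{\pm\Theta(z)}(z-E')^nv_s(z),
\]
where the analytic functions $v_s$ converge uniformly in the disc and $v_s(E)\to a_n(u)$.

Let $n\ge1$. Then $\|Wu'\|^2=\int_{E'}^E\|\phi_{u'}(\lambda+i0)\|^2\dd\lambda=O(s^{2n+1-2\theta_0})=o(s^2)$. Since $u'\perp\cZ_\mp(E)$, the vector $\tilde u=\Pi u'$ lies in $\cZ_\pm(E)$, and $\|\tilde u-u'\|=o(s)$ by \eqref{eq:fredholm}. On the circle we therefore have
\[
 \sum_ja_j(\tilde u)(z-E)^j=\Bigl(1+\frac s{z-E}\Bigr)^{n\pm\Theta(z)}(z-E)^nv_s(z)+o(s).
\]
Comparing Taylor coefficients gives
\[
 s^{-1}\bigl(a_0(\tilde u),\dots,a_{n-1}(\tilde u)\bigr)\to\bigl(0,\dots,0,(n\pm\Theta)a_n(u)\bigr).
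\]
The image of $\cZ_\pm(E)$ under $(a_0,\dots,a_{n-1})$ has finite dimension, so it contains the limit. This is the first claim.

For the second, let $u\in\cZ_+(E)$ and $w\in\cZ_-(E)$, and choose $w'\in\cZ_-(E')$ with $w'\to w$. Then $u\perp w'$, because $Qu=0$ and $Qw'=w'$. By \eqref{eq:Fu} and its analogue for $\cZ_-$,
\[
 0=\frac1s\int_{E'}^E\la\phi_u(\lambda),\phi_{w'}(\lambda)\ra\dd\lambda\ \longrightarrow\
 \Bigl\la a_0(u),\int_0^1(1-x)^{\Theta}x^{-\Theta}\dd x\ a_0(w)\Bigr\ra .
\]
The last integral equals $\pi\Theta/\sin\pi\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phases}\,(ii) and (iii)]
For $n\ge1$, the operator $n\pm\Theta$ is invertible and preserves the spectral subspaces of $\Theta$. By Lemma~\ref{lem:ladder}, the multisets $\Lambda(\cA_n^\pm,\pm\Theta)$ thus decrease with $n$. So the sum \eqref{eq:beta} splits into strings. Each string belongs to an element $\pm\theta$ of $\Lambda(\cA_0^\pm,\pm\Theta)$, where $\theta\in\sigma(\Theta)$, has some length $l\ge1$, and contributes
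\[
 \sum_{n<l}(2n+1\pm2\theta)=(\theta\pm l)^2-\theta^2 .
\]

Let $\theta\ne0$. The numbers of strings of the two signs at $\theta$ are the dimensions of the projections of $\cA_0^+\cap\ran1_{[\theta,\infty)}(\Theta)$ and $\cA_0^-\cap\ran1_{(-\infty,\theta]}(\Theta)$ to the eigenspace of $\theta$. By Lemma~\ref{lem:ladder} these projections are orthogonal to each other. So there are at most as many strings at $\theta$ as indices $j$ with $\theta_j=\theta$. We assign a different index to each string, appending a zero entry for each string at $\theta=0$. Put $\kappa_j=\theta_j\pm l$ for these indices and $\kappa_j=\theta_j$ for all others. Then $\Gamma(E)=\sum_j\kappa_j^2$, and by Lemma~\ref{lem:index}\,(ii),
\[
 \sum_j\kappa_j=\sum_j\theta_j+\dim\cZ_+-\dim\cZ_-=\xi(E).
\]
Every string makes a positive contribution and gives an entry with $|\kappa_j|>\frac12$. This proves (ii).

If $V$ is radial, all objects decompose along an orthonormal basis of spherical harmonics. For a single harmonic of degree $\ell$, the fibre is one-dimensional and $\Theta$ is a number $\theta$. By Lemma~\ref{lem:ladder}, this sector carries at most one string. Lemma~\ref{lem:index}\,(ii), applied to the restrictions of $h$ and $h'$ to the sector, shows that $\theta\pm l=-\delta_\ell/\pi$, with $l=0$ if there is no string. Summation over the sectors gives (iii).
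\end{proof}

\end{document}
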